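# A short proof of the classification of gradings on cluster algebras of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski classified the gradings on coefficient-free cluster algebras of finite type. The cluster variables of each degree were counted type by type, with a computer in type $E_7$, and the symmetry between degrees $d$ and $-d$ was explained using cluster categories. We obtain the symmetry by mutating once at each vertex, and all the counts from one formula, proved by a three-term recurrence. An independent last section proves the categorical form of the symmetry.

## 1. Statement and background

Let $(\mathbf x,B)$ be a seed without coefficients, where $\mathbf x=(x_1,\dots,x_n)$ and $B=(b_{ij})$ is a skew-symmetrizable integer matrix. Let $\Gamma$ be an abelian group; in [G] it is $\mathbb Z^r$. A *grading* is a vector $g\in\Gamma^n$ such that

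$$\sum_i b_{ij}g_i=0\quad\text{for all }j. \tag{1}$$

Setting $\deg x_i=g_i$ makes every cluster variable homogeneous (Section 2). Let $N(d)$ be the number of cluster variables of degree $d$, and let $m(d)=\#\{i:g_i=d\}$. The grading is *balanced* if, for every $d$, the cluster variables of degree $d$ are in bijection with those of degree $-d$.

The matrix $B$ is *acyclic* if the indices can be ordered so that $b_{ij}\ge0$ for $i<j$. It is *bipartite* if the index set splits as $I_+\sqcup I_-$, with $b_{ij}>0$ only when $i\in I_+$ and $j\in I_-$. Bipartite matrices are acyclic.

We start from the same theorem as [G]. It labels the cluster variables in finite type and does not involve gradings.

**Theorem FZ** ([FZ, Theorems 1.8 and 1.9]). *A cluster algebra of finite type has a bipartite seed $(\mathbf x,B)$ for which $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ $(i\ne j)$ define a Cartan matrix of finite type. For such a seed, let $\Phi$ be the root system with simple roots $\alpha_i$ and simple reflections $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. The cluster variables, listed without repetition, are the $x[-\alpha_i]=x_i$ and, for each positive root $\alpha=\sum c_i\alpha_i$, a variable*

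$$x[\alpha]=P_\alpha(\mathbf x)\big/\textstyle\prod_i x_i^{c_i},$$

*where $P_\alpha$ is a polynomial with nonzero constant term.*

We regard $g$ as the additive function on the root lattice with $g(\alpha_i)=g_i$.

**Main Theorem.**

**(a)** *If $B$ is mutation equivalent to an acyclic matrix, in particular in finite type, then every grading is balanced.*

**(b)** *Let $B$ be as in Theorem FZ, with $\Phi$ irreducible, and let $h=|\Phi|/n$ be the Coxeter number. For every grading, $\deg x[\alpha]=-g(\alpha)$, and for every $d\in\Gamma$,*

$$\boxed{\,N(d)=\frac{h+2}{4}\,\bigl(m(d)+m(-d)\bigr).\,} \tag{2}$$

**(c)** *In (b), suppose that $\Gamma$ is torsion-free. The gradings and their degree distributions are those in the table, with $a,b\in\Gamma$ arbitrary. Types not listed have only the zero grading.*

| Type | $h$ | Grading $g$ | Degree: number of cluster variables |
|---|---|---|---|
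| $A_n$, $n$ odd | $n+1$ | $(a,0,-a,0,\dots)$ | $\pm a:\frac{(n+1)(n+3)}8$; $\quad 0:\frac{(n-1)(n+3)}4$ |
| $B_n$, $n$ odd | $2n$ | $(2a,0,-2a,\dots,0,(-1)^{(n-1)/2}a)$ | $\pm2a:\frac{n^2-1}4$; $\quad\pm a:\frac{n+1}2$; $\quad 0:\frac{n^2-1}2$ |
| $C_n$, $n$ odd | $2n$ | $(a,0,-a,0,\dots)$ | $\pm a:\frac{(n+1)^2}4$; $\quad 0:\frac{n^2-1}2$ |
| $D_n$, $n$ odd | $2n-2$ | $(0,\dots,0,a,-a)$ | $\pm a:n$; $\quad 0:n(n-2)$ |
| $D_n$, $n$ even | $2n-2$ | $(a,0,-a,\dots,0,\kappa(a-b),\kappa b)$ | $\pm a:\frac{n(n-2)}4$; $\quad\pm b,\ \pm(a-b):\frac n2$; $\quad 0:\frac{n(n-2)}2$ |
| $E_7$ | $18$ | $(0,a,0,0,-a,0,a)$ | $\pm a:15$; $\quad 0:40$ |

Here $\kappa=(-1)^{n/2-1}$, and the vertex numbering is given in Section 5. Each count applies to each listed degree separately, and counts are added when listed degrees coincide. If $\Phi$ is reducible, a grading is chosen independently on each component. The set of cluster variables is the disjoint union of those of the components, so the counts add.

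### Previous proofs

The classification is due to Grabowski [G, §4]. He derives $\deg x[\alpha]=-g(\alpha)$ from Theorem FZ and then counts separately in each type. Types $A$ and $D$ use explicit lists of roots. Types $B$ and $C$ are the subject of a chapter of Booker-Price's thesis [BP]. Type $E_7$ is a computer calculation.

In [G], balancedness is first observed from these counts. It is then proved for cluster algebras with a cluster categorification, including those of acyclic quivers, using the cluster character and index identities from [P1, DG]. Grabowski and Pressland [GP, §2] restate this for arbitrary $\Gamma$, again categorically. Booker-Price [BP] gives a direct proof of balancedness for mutation-acyclic skew-symmetric $3\times3$ matrices.

### What is new

To my knowledge, formula (2) is new. It replaces all the separate enumerations and the computer calculation. For example, in type $E_7$ with $a\neq0$ the whole count is $N(a)=\frac{20}{4}\cdot3=15$. Beyond Theorem FZ, its proof uses only basic properties of roots and the Perron–Frobenius theorem.

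The proof of (a) uses only the definition of mutation. It covers all acyclic skew-symmetrizable matrices, whereas [G] treats acyclic quivers and finite type.

Two ingredients are known, and we prove what we need of both. The automorphism in Section 3 is the cluster form of the Coxeter functor [BGP]; compare [ASS]. Lemma 2 is a form of Steinberg's enumeration of the positive roots [S], and the use of a positive eigenvector comes from the same work.

The table also corrects two misprints in the arXiv version of [G]: the degree-zero count in type $B_n$, and the sign of $g_n$ in types $B_n$ and $C_n$ for $n\equiv3\pmod4$.

## 2. Homogeneity

This section is standard (see [GSV, §5.2]) and is included for completeness. Write $[t]_+=\max(t,0)$. Mutation at $k$ replaces $x_k$ by $x_k'$, where

$$x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}.$$

It negates row and column $k$ of $B$, and replaces each other entry by

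$$b_{ij}'=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.$$

Call a nonzero rational function *homogeneous of degree $d$* if it is a quotient $P/Q$ of homogeneous polynomials with $\deg P-\deg Q=d$. Cross-multiplying shows that $d$ is well defined.

By (1), the two monomials in the exchange relation have the same degree $s$. So the new cluster is homogeneous, with degrees $g_k'=s-g_k$ and $g_i'=g_i$ for $i\ne k$. Condition (1) still holds. This is clear for column $k$, and for $j\ne k$,

$$\sum_i b_{ij}'g_i'=\bigl(-b_{kj}g_k+[b_{kj}]_+s-[-b_{kj}]_+s\bigr)-b_{kj}(s-g_k)=0.$$

By induction, all cluster variables are homogeneous. Since mutation is an involution, $g\mapsto g'$ is a bijection between the gradings of the two seeds, and it preserves the degree of every cluster variable. We may therefore start from any seed.

## 3. Proof of (a)

Choose a seed and an ordering with $b_{ij}\ge0$ for $i<j$.

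Suppose that column $k$ of an exchange matrix is nonpositive, so that row $k$ is nonnegative. Then mutation at $k$ only negates row and column $k$. The exchange relation reads $x_kx_k'=1+(\text{monomial})$, so $\deg x_k'=-\deg x_k$.

Now mutate at $1,2,\dots,n$ in this order. When the turn of $k$ comes, the entries $b_{ik}$ with $i<k$ have been negated once, and those with $i>k$ are unchanged. So column $k$ is nonpositive and the previous paragraph applies. At the end, each off-diagonal entry has been negated twice. We thus reach a seed $(\mathbf x',B)$ with the *same* matrix and with $\deg x_i'=-g_i$ for all $i$.

The field automorphism $\sigma:x_i\mapsto x_i'$ sends $(\mathbf x,B)$ to $(\mathbf x',B)$ and commutes with mutation. These two seeds generate the same set of cluster variables, so $\sigma$ permutes that set. It negates the degree of each $x_i$, and hence of every homogeneous rational function. ∎

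## 4. Proof of (b)

The degree formula is immediate, as in [G]. The polynomial $P_\alpha$ is homogeneous and has a nonzero constant term, so it has degree $0$. Hence $\deg x[\alpha]=-g(\alpha)$.

It remains to count. For $\varepsilon=\pm$, let $t_\varepsilon$ be the product of the commuting reflections $s_i$ with $i\in I_\varepsilon$. Then

$$t_\varepsilon\alpha_j=\begin{cases}-\alpha_j,&j\in I_\varepsilon,\\ \alpha_j+\sum_i|b_{ij}|\alpha_i,&j\in I_{-\varepsilon}.\end{cases} \tag{3}$$

Thus $t_\varepsilon$ is an involution that changes only the coordinates indexed by $I_\varepsilon$. Since $s_i$ permutes the positive roots other than $\alpha_i$, the only positive roots that $t_\varepsilon$ makes negative are the $\alpha_j$ with $j\in I_\varepsilon$.

For $j\in I_\varepsilon$, define a sequence of roots by applying the two involutions alternately:

$$\beta_j^{-1}=-\alpha_j,\qquad \beta_j^0=\alpha_j,\qquad \beta_j^1=t_{-\varepsilon}\alpha_j,\qquad \beta_j^2=t_\varepsilon t_{-\varepsilon}\alpha_j,\qquad\dots$$

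**Lemma 1.** *Let $v$ be an additive function on the root lattice and $\rho$ a scalar such that $\sum_i|b_{ij}|\,v(\alpha_i)=\rho\,v(\alpha_j)$ for all $j$. Then*

$$v(\beta_j^k)=u_k\,v(\alpha_j),\qquad\text{where}\quad u_{-1}=-1,\quad u_0=1,\quad u_{k+1}=\rho u_k-u_{k-1}.$$

*Proof.* Let $j\in I_\varepsilon$ and $k\ge0$. Apply the alternating product $\cdots t_{-\varepsilon}t_\varepsilon$ of $k$ factors to the equation $t_{-\varepsilon}\alpha_j=\alpha_j+\sum_i|b_{ij}|\alpha_i$ from (3). This gives

$$\beta_j^{k+1}=-\beta_j^{k-1}+\sum_i|b_{ij}|\,\beta_i^k.$$

Now apply $v$ and use induction on $k$. ∎

We use Lemma 1 twice. With a positive real eigenvector it lists the positive roots, and with the grading it gives their degrees.

**Lemma 2.** *The list $(\beta_j^k:1\le j\le n,\ 0\le k<h)$ consists of the positive roots, each occurring exactly twice.*

*Proof.* The Dynkin diagram is connected, so by Perron–Frobenius there is a real-valued $v$ as in Lemma 1 with all $v(\alpha_i)>0$. The sign of a root is the sign of its value under $v$. Hence the sign of $\beta_j^k$ does not depend on $j$. Let $\ell\le\infty$ be the first $k\ge0$ at which this sign is negative.

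Take a positive root $\beta$ and a sign $\eta$, and apply $t_\eta,t_{-\eta},t_\eta,\dots$ to $\beta$ in turn. We claim that a negative root eventually appears. Otherwise the orbit of $\beta$ under $t_{-\eta}t_\eta$ consists of positive roots, and its sum $\gamma\ne0$ satisfies $t_+\gamma=t_-\gamma$. Since $t_+$ and $t_-$ change disjoint sets of coordinates, both fix $\gamma$. Then $\gamma$ is orthogonal to every simple root, a contradiction.

Say the first negative root appears at step $k+1$, on applying $t_\varepsilon$. The root just before it is $\alpha_j$ for some $j\in I_\varepsilon$. Read backwards from there, the sequence is $\beta_j^0,\dots,\beta_j^k=\beta$, so $k<\ell$. Conversely, each $(j,k)$ with $j\in I_\varepsilon$ and $0\le k<\ell$ arises in this way from exactly one pair, namely $(\beta,\eta)=(\beta_j^k,(-1)^k\varepsilon)$.

So the $\beta_j^k$ with $0\le k<\ell$ list each positive root twice, once for each $\eta$. In particular $n\ell=|\Phi|$, that is, $\ell=h$. ∎

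**Proof of (2).** Each column of a bipartite matrix has a single sign, so (1) says that $\sum_i|b_{ij}|g_i=0$. Lemma 1 with $v=g$ and $\rho=0$ gives

$$g(\beta_j^k)=\pm g_j.$$

Count degrees up to sign. The initial variables contribute each $g_j$ once. By Lemma 2, the remaining variables, counted twice, contribute each $g_j$ exactly $h$ times. Therefore

$$N(d)+N(-d)=\Bigl(1+\frac h2\Bigr)\bigl(m(d)+m(-d)\bigr).$$

By (a), the left side is $2N(d)$. ∎

## 5. Proof of (c)

Call $(z_1,\dots,z_r)$ a *chain* if $z_{j-1}+z_{j+1}=0$ for $1\le j\le r$, where $z_0=z_{r+1}=0$. For $r$ even, the only chain is zero. For $r$ odd, the chains are the vectors $(a,0,-a,0,\dots)$. As $\Gamma$ is torsion-free, the equations $\sum_i|b_{ij}|g_i=0$ say exactly the following.

- **$A_n$**, and **$C_n$** with $|b_{n-1,n}|=2$: $(g_1,\dots,g_n)$ is a chain.
- **$B_n$**, with $|b_{n,n-1}|=2$: $(g_1,\dots,g_{n-1},2g_n)$ is a chain.
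- **$D_n$**, with $n-1$ and $n$ joined to $n-2$: $(g_1,\dots,g_{n-2},g_{n-1}+g_n)$ is a chain.
- **$E_n$**, with path $1,3,4,\dots,n$ and $2$ joined to $4$: $g_1=g_3=0$ and $(g_2,g_4,g_5,\dots,g_n)$ is a chain.
- **$F_4$**: the end vertices give $g_2=g_3=0$, and the middle vertices then give $g_1=g_4=0$.
- **$G_2$**: $g_1=g_2=0$.

This gives the third column of the table, and substitution in (2) gives the fourth. The Main Theorem is proved. ∎

## 6. The categorical statement

Grabowski also proves balancedness for every cluster algebra with a cluster categorification, acyclic or not [G, §5]. We include this statement and the accompanying description of gradings. Nothing above depends on this section. The route through the shift functor is Grabowski's, but we prove directly the index identities and the description of $K_0$ in the form needed, which [G] imports from [P1, P2, DG].

Let $\mathcal C$ be a Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated category over an algebraically closed field. Let $T=\bigoplus_{i=1}^nT_i$ be a basic cluster-tilting object; in particular $\mathcal C(T,\Sigma T)=0$. Let $q_{ij}$ be the dimension of the space of irreducible maps $T_i\to T_j$ in $\operatorname{add}T$, and put $b_{ij}=q_{ji}-q_{ij}$. We use two structural facts from [IY, Corollary 3.3 and Theorem 3.10].

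1. Every $X$ lies in a triangle $P_1\xrightarrow{f}P_0\to X\to\Sigma P_1$ with $P_0,P_1\in\operatorname{add}T$, and $f$ can be chosen radical.
2. For each $i$ there are triangles
$$U\to E\xrightarrow{\varphi}T_i\to\Sigma U,\qquad T_i\xrightarrow{\psi}E'\to U\to\Sigma T_i, \tag{4}$$
where $\varphi$ is a sink map and $\psi$ a source map in $\operatorname{add}T$. Thus $E=\bigoplus_jT_j^{q_{ji}}$ and $E'=\bigoplus_jT_j^{q_{ij}}$. The radical maps in $\operatorname{add}T$ into $T_i$ are those factoring through $\varphi$, and the radical maps out of $T_i$ are those factoring through $\psi$.

Put $\operatorname{ind}X=[P_0]-[P_1]\in\mathbb Z^n$. This does not depend on the triangle, because $P_0\to X$ is a right $\operatorname{add}T$-approximation, so the triangle is the sum of the minimal one and a trivial one. For a grading $g$, put $\deg X=\sum_i(\operatorname{ind}X)_i\,g_i$.

**Proposition.**

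(i) *$\deg\Sigma X=-\deg X$ for all $X$.*

(ii) *Suppose that the cluster character maps a set $\mathcal S=\Sigma\mathcal S$ of isomorphism classes bijectively onto the cluster variables. For example, $\mathcal S$ may consist of all indecomposables, or of all rigid indecomposables. Then every grading is balanced.*

(iii) *The degree is additive on triangles, and $g\mapsto\deg$ identifies the gradings with $\operatorname{Hom}(K_0(\mathcal C),\Gamma)$.*

Part (iii) is stated in the corrected form given in [GP].

*Proof.* (i) Fix $i$ and take $f$ radical. Let $\pi_0(X)$ and $\pi_1(X)$ be the multiplicities of $T_i$ in $P_0$ and $P_1$. On $\operatorname{add}T$, the functors $\mathcal C(-,X)$ and $\mathcal C(X,\Sigma-)$ are the cokernels of $\mathcal C(-,f)$ and $\mathcal C(f,-)$. Hence

$$\operatorname{coker}\mathcal C(\psi,X)\cong\mathcal C(T_i,P_0)/\mathrm{rad},\qquad \operatorname{coker}\mathcal C(X,\Sigma\varphi)\cong\mathcal C(P_1,T_i)/\mathrm{rad}.$$

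Applying 2-Calabi–Yau duality to the second isomorphism, we get, for every $X$,

$$\dim\operatorname{coker}\mathcal C(\psi,X)=\pi_0(X),\qquad \dim\ker\mathcal C(\varphi,\Sigma X)=\pi_1(X).$$

Write $\delta(Y)=\dim\mathcal C(Y,\Sigma X)$. The long exact sequences obtained by applying $\mathcal C(-,\Sigma X)$ to (4) now give

$$\begin{aligned}\delta(E)&=\delta(T_i)+\delta(U)-\pi_1(X)-\pi_1(\Sigma X),\\ \delta(E')&=\delta(T_i)+\delta(U)-\pi_0(X)-\pi_0(\Sigma X).\end{aligned}$$

Subtracting, $(\operatorname{ind}X+\operatorname{ind}\Sigma X)_i=\sum_jb_{ij}\,\delta(T_j)$. Multiply by $g_i$, sum over $i$, and use (1).

(ii) By definition, the cluster character of $X$ is $\mathbf x^{\operatorname{ind}X}$ times a linear combination of monomials $\mathbf x^{Be}$ with $e\in\mathbb Z^n$. These monomials have degree $0$ by (1). So the character has degree $\deg X$, and by (i) the shift gives the required bijection.

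(iii) By (i), additivity on a triangle is unaffected by rotating it. Given $X\to Y\to Z\to\Sigma X$, the octahedral axiom for $P_0\to X\to Y$ gives triangles

$$P_0\to Y\to W\to\Sigma P_0,\qquad \Sigma P_1\to W\to Z\to\Sigma^2P_1. \tag{5}$$

If $Z\in\operatorname{add}\Sigma T$, the second triangle splits, and the first then gives $\operatorname{ind}Y=\operatorname{ind}X+\operatorname{ind}Z$. So the degree is additive on triangles whose third term lies in $\operatorname{add}\Sigma T$. For general $Z$, both triangles in (5) are rotations of such triangles. Hence

$$\deg Y=\deg P_0-\deg P_1+\deg Z=\deg X+\deg Z.$$

Conversely, let $\theta:K_0(\mathcal C)\to\Gamma$ be a homomorphism. By (4), $\theta(E)=\theta(E')$ for each $i$, so $g_j=\theta(T_j)$ is a grading. For this grading, $\deg X=\theta(P_0)-\theta(P_1)=\theta(X)$. ∎

## References

- **[ASS]** I. Assem, R. Schiffler, V. Shramchenko, *Cluster automorphisms*, Proc. London Math. Soc. 104 (2012).
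- **[BGP]** I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).
- **[BP]** T. Booker-Price, *Applications of graded methods to cluster variables in arbitrary types*, PhD thesis, Lancaster University, 2017; arXiv:1803.02341.
- **[DG]** S. Dominguez, C. Geiss, *A Caldero–Chapoton formula for generalized cluster categories*, J. Algebra 399 (2014).
- **[FZ]** S. Fomin, A. Zelevinsky, *Cluster algebras II: Finite type classification*, Invent. Math. 154 (2003); arXiv:math/0208229.
- **[G]** J. E. Grabowski, *Graded cluster algebras*, J. Algebraic Combin. 42 (2015); arXiv:1309.6170.
- **[GP]** J. E. Grabowski, M. Pressland, *Graded Frobenius cluster categories*, Doc. Math. 23 (2018); arXiv:1609.09670.
- **[GSV]** M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster Algebras and Poisson Geometry*, Amer. Math. Soc., 2010.
- **[IY]** O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008); arXiv:math/0607736.
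- **[P1]** Y. Palu, *Cluster characters for 2-Calabi–Yau triangulated categories*, Ann. Inst. Fourier 58 (2008); arXiv:math/0703540.
- **[P2]** Y. Palu, *Grothendieck group and generalized mutation rule for 2-Calabi–Yau triangulated categories*, J. Pure Appl. Algebra 213 (2009).
- **[S]** R. Steinberg, *Finite reflection groups*, Trans. Amer. Math. Soc. 91 (1959), 493–504.
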